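\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Branch points and echolocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Kong, and Xi that, in each
genus $g\geq3$, some closed hyperbolic surface has $g-2$ disjoint pairs
of cospectral, non-similar points. The surface is an explicit double
cover of a square torus, and Abel's theorem for elliptic functions tells
the two points of each pair apart. This replaces a genericity argument
based on theorems of Borel and Margulis. The same method gives an
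example in genus two.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\mathbf g)$ be a closed connected Riemannian manifold, and let
$\{e_k\}$ be a real orthonormal basis of $L^2(M)$ with
$-\Delta e_k=\lambda_k^2e_k$ and $\lambda_k\geq0$. To each $x\in M$ one
attaches the pointwise Weyl counting function
\[
 N_x(\lambda)=\sum_{\lambda_k\leq\lambda}e_k(x)^2,
\]
which does not depend on the basis. Points $x$ and $y$ are
\emph{cospectral} when $N_x=N_y$. They are \emph{similar} when
$y=F(x)$ for some isometry $F$ of $M$, which may reverse orientation.

The echolocation problem of Wyman and Xi \cite{WX23} asks whether
cospectral points must be similar. They showed that the answer is yes
for generic metrics. Dixon, Miah, Safronov, Snyder, Vakaryuk, and Wyman
\cite{DMS26} found a counterexample on a Euclidean triangle. Fan, Kong,
and Xi \cite{FKX26} then found counterexamples on closed manifolds, using
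a pointwise version of Sunada's method \cite{Sun85}. Our subject is their
principal result on closed manifolds.

\begin{theorem}[Hyperbolic surfaces, {\cite[Theorem 1.3]{FKX26}}]
\label{thm:surface}
Let $g\geq3$. Some closed connected orientable hyperbolic surface of
genus $g$ has $2g-4$ distinct points $x_1,y_1,\ldots,x_{g-2},y_{g-2}$
such that, for each $j$, the points $x_j$ and $y_j$ are cospectral and
not similar.
\end{theorem}

The only earlier proof we know is the one in \cite{FKX26}. It builds a
surface of genus $2g-1$ with a dihedral action and passes to a quotient.
The difficulty lies in non-similarity, for which the whole isometry
group of the quotient is determined. This requires a Fuchsian group
equal to its own commensurator. Such a group is obtained from a
dimension count in deformation spaces, Borel's finiteness theorem
\cite{Bor81}, and Margulis's commensurator theorem \cite{Mar91}.

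We avoid these steps by giving $x_j$ a conformal property that $y_j$
lacks: $x_j$ is the only zero of a holomorphic one-form. The isometry
group then never has to be computed, and the surface can be written
down. It is
\[
 w^2=f(z),\qquad z\in\C/(4g-4)\Z[i],
\]
where $f$ is an elliptic function whose zeros and poles lie at
prescribed integers.

Cospectrality comes from the next criterion. A compact Riemann surface
of genus at least two will always carry its conformal hyperbolic metric.

\begin{theorem}[Branch point criterion]\label{thm:branch}
Let $M$ be a compact Riemann surface of genus at least two, and let
$\sigma$ be a holomorphic automorphism of $M$ of prime order. Write
$\pi:M\to Y=M/\langle\sigma\rangle$ for the quotient map, $B\subset Y$
for its set of branch values, and $p_b$ for the unique point over
$b\in B$. If $\rho$ is a holomorphic automorphism of $Y$ with
$\rho(B)=B$, then $p_b$ and $p_{\rho(b)}$ are cospectral for every
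$b\in B$.
\end{theorem}

The map $\rho$ need not lift to $M$. It does lift locally, and this is
enough to make it act on the $\sigma$-invariant eigenfunctions, which
are the only ones that contribute at a branch point.

The criterion also applies in genus two, which is not covered in
\cite{FKX26}.

\begin{theorem}[Genus two]\label{thm:two}
On the compact Riemann surface of $w^5=z^2-1$, which has genus two, the
points over $z=1$ and $z=\infty$ are cospectral and not similar.
\end{theorem}

Thus echolocation fails on a closed orientable hyperbolic surface of
every possible genus.

\begin{remark}[Relation to earlier constructions]
Two ingredients are adapted from \cite{FKX26}. The first is the
branching pattern: their surface also doubly covers a torus, with a
half-turn of the torus fixing two branch values and pairing off the
rest. The second is the step of discarding eigenfunctions that vanish at
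the marked points by symmetry, which they use for a planar slit domain.

Weierstrass gaps at the branch points of double covers of a torus are a
classical subject; see Kato \cite{Kat79} and Garcia \cite{Gar86}. Bullock
\cite{Bul13} constructs holomorphic one-forms with a single zero on
cyclic covers. Lemma \ref{lem:abel} below is a computation of this
familiar kind. Our contribution is to place the branch values so that
this invariant separates all the cospectral pairs. We do not revisit the
other theorems of \cite{FKX26}, and we use none of its results.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:branch} proves Theorem \ref{thm:branch}. Section
\ref{sec:surface} completes the proof of Theorem \ref{thm:surface}, and
Section \ref{sec:two} treats genus two.

\section{Eigenfunctions at branch points}\label{sec:branch}

We use the uniformization theorem in the following form
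\cite[Chapter IV]{FK92}: a compact Riemann surface of genus at least two
has exactly one smooth conformal metric $\mathbf g$ of curvature $-1$.
In particular, its holomorphic automorphisms are isometries.

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Let $m$ be the order of $\sigma$. Near every point of $M$ there is a
local biholomorphism $r$ into $M$ with
\[
 \pi\circ r=\rho\circ\pi.
\]
Over $Y\setminus B$ this holds because $\pi$ is a covering there and
$\rho$ preserves $Y\setminus B$. At $p_b$ and $p_{\rho(b)}$, choose
centered coordinates in which $\pi$ is $t\mapsto t^m$. Then $\rho$ has
the form $s\mapsto s\,a(s)$ with $a(0)\neq0$, and we take
$r(t)=t\,a(t^m)^{1/m}$.

Since $\sigma$ is an isometry, $\mathbf g$ descends to a metric
$\mathbf g_Y$ on $Y\setminus B$. The metric $\pi^*\rho^*\mathbf g_Y$
agrees locally with $r^*\mathbf g$, so it extends to a smooth conformal
metric of curvature $-1$ on all of $M$. By uniqueness it is $\mathbf g$.
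Hence $\rho$ preserves $\mathbf g_Y$, and each $r$ is a local isometry.

Fix a real Laplace eigenspace $V$, and let $V_0$ be its
$\sigma$-invariant subspace. Write $u\in V_0$ as $u=v\circ\pi$, and put
\[
 Ju=v\circ\rho\circ\pi.
\]
This function is $\sigma$-invariant and equals $u\circ r$ locally, so it
lies in $V_0$. Integrating with respect to $\mathbf g_Y$ gives
\[
 \norm{Ju}^2=m\int_{Y\setminus B}(v\circ\rho)^2
 =m\int_{Y\setminus B}v^2=\norm{u}^2.
\]
Thus $J$ is an orthogonal transformation of $V_0$, and
$(Ju)(p_b)=u(p_{\rho(b)})$.

Averaging over $\langle\sigma\rangle$ is the orthogonal projection of
$V$ onto $V_0$, and it does not change values at fixed points of
$\sigma$. Every function in $V$ orthogonal to $V_0$ therefore vanishes
at all the points $p_b$. So the contribution of $V$ to $N_{p_b}$ is
$\sum_k u_k(p_b)^2$ for any orthonormal basis $\{u_k\}$ of $V_0$. Since
$\{Ju_k\}$ is another such basis,
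\[
 \sum_k u_k(p_b)^2=\sum_k(Ju_k)(p_b)^2=\sum_k u_k(p_{\rho(b)})^2.
\]
This holds for every $V$, so $N_{p_b}=N_{p_{\rho(b)}}$.
\end{proof}

\section{Double covers of a torus}\label{sec:surface}

We now prove Theorem \ref{thm:surface}. The tool is Abel's theorem for a
torus $\C/\Lambda$ \cite[Theorem VI.2.2 and Proposition VI.3.4]{Sil09}:
a divisor $\sum n_k[z_k]$ is the divisor of a meromorphic function if
and only if
\[
 \sum n_k=0\qquad\text{and}\qquad\sum n_kz_k\in\Lambda.
\]

\subsection{The surface and its cospectral pairs}

Fix $g\geq3$, and set
\[
 n=g-1,\qquad \Lambda=4n\,\Z[i],\qquad E=\C/\Lambda.
\]
The $2n$ integers in
\[
 B=\{0,\,2n\}\cup\{\pm1,\pm3,\ldots,\pm(2n-3)\}
\]
lie in $(-2n,2n]$, so they represent distinct points of $E$. Their sum
is $2n$. By Abel's theorem there is a meromorphic function $f$ on $E$
with
\[
 \Div f=\sum_{b\in B}[b]-2n[1].
\]
Note that $1\in B$, and that $f$ has odd order exactly at the points of
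$B$. Hence the equation $w^2=f(z)$ defines a connected compact Riemann
surface $M$ with a double covering $\pi:M\to E$ branched exactly over
$B$. The covering involution $\sigma$ sends $w$ to $-w$. As before, let
$p_b$ be the point over $b\in B$.

Since $\pi$ has local degree two at each $p_b$, on $M$ we have
\[
 \Div(dz)=\sum_{b\in B}[p_b],\qquad
 \Div w=\sum_{b\in B}[p_b]-2n[p_1].
\]
The one-form $\omega=dz/w$ therefore satisfies
\begin{equation}\label{eq:omega}
 \Div\omega=2n[p_1].
\end{equation}
Its divisor has degree $2n=2g-2$, so $M$ has genus $g$.

For $1\leq j\leq g-2$, exactly one of the two elements $\pm(2j-1)$ of
$B$ is congruent to $1$ modulo $4$. Call it $b_j$, and define
\[
 x_j=p_{b_j},\qquad y_j=p_{-b_j}.
\]
These $2g-4$ points are distinct. The automorphism $\rho(z)=-z$ of $E$
preserves $B$, because $-2n\equiv2n$ modulo $\Lambda$. Theorem
\ref{thm:branch} gives
\[
 N_{x_j}=N_{y_j}\qquad(1\leq j\leq g-2).
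\]

\subsection{Telling the points apart}

Following \cite{Bul13}, call a point \emph{subcanonical} if it is the
only zero of some holomorphic one-form. The zero then has order $2g-2$.

This property is preserved by isometries. Indeed, an isometry $F$ of a
connected Riemann surface with a conformal metric is holomorphic or
antiholomorphic. If $x$ is the only zero of a holomorphic one-form
$\eta$, then $(F^{-1})^*\eta$ or its complex conjugate is a holomorphic
one-form whose only zero is $F(x)$.

\begin{lemma}\label{lem:abel}
For $b\in B$, the point $p_b$ is subcanonical if and only if
$b\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Every meromorphic one-form on $M$ is $h\omega$ for some meromorphic
function $h$. By \eqref{eq:omega}, $p_b$ is subcanonical exactly when
there is an $h$ with
\begin{equation}\label{eq:h}
 \Div h=2n[p_b]-2n[p_1].
\end{equation}
For such an $h$, the function $h\circ\sigma$ has the same divisor, so
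$h\circ\sigma=ch$ with $c$ constant. In a coordinate $t$ centered at
$p_b$ with $\sigma(t)=-t$, the leading term of $h$ has even exponent.
Hence $c=1$, and $h$ descends to a function on $E$ with divisor
\[
 n[b]-n[1].
\]
Conversely, a function on $E$ with this divisor pulls back to a solution
of \eqref{eq:h}. By Abel's theorem, such a function exists if and only
if $n(b-1)\in4n\,\Z[i]$, that is, if and only if $4$ divides $b-1$.
\end{proof}

Since $b_j\equiv1$ and $-b_j\equiv3\pmod4$, every $x_j$ is subcanonical
and no $y_j$ is. Thus $x_j$ and $y_j$ are not similar, and Theorem
\ref{thm:surface} is proved.

\section{Genus two}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $M$ be the compact Riemann surface of $w^5=z^2-1$. The function $z$
is the quotient map for the automorphism $w\mapsto e^{2\pi i/5}w$, and
its branch values are $1,-1,\infty$. On $M$,
\[
 \Div w=[p_1]+[p_{-1}]-2[p_\infty],\qquad
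 \Div(dz)=4[p_1]+4[p_{-1}]-6[p_\infty].
\]
The second divisor has degree two, so $M$ has genus two. The M\"obius
map
\[
 \rho(z)=\frac{z+3}{z-1}
\]
fixes $-1$ and swaps $1$ with $\infty$. By Theorem \ref{thm:branch},
$p_1$ and $p_\infty$ are cospectral.

Put $\omega=dz/w^4$. Then
\[
 \Div\omega=2[p_\infty],\qquad \Div(w\omega)=[p_1]+[p_{-1}].
\]
In particular $p_\infty$ is subcanonical, and $\omega,w\omega$ are a
basis of the two-dimensional space of holomorphic one-forms. A
holomorphic one-form that vanishes at $p_1$ is thus a constant multiple
of $w\omega$, and it vanishes at $p_{-1}$ as well. So $p_1$ is not
subcanonical, and it is not similar to $p_\infty$.
\end{proof}

\end{document}
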